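\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Th}{\operatorname{Th}}

\title{A short proof of generic differentiability\\ in $P$-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Johnson proved that definable functions in $P$-minimal fields are
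  generically strictly differentiable, and deduced the Onshuus--Pillay
  conjecture on definable groups.  We give short proofs of both
  theorems.  The main step is to exclude infinite derivatives.  We do
  this with a minimum principle and a telescoping sum of $p$ terms, in
  place of asymptotic expansions.  The inputs are the description of
  definable sets in one variable and basic dimension theory.
\end{abstract}

\section{Introduction}

Fix a finite extension $K$ of $\Qq_p$.  Following Haskell and
Macpherson \cite{HM}, a theory $T$ expanding $\Th(K)$ is
\emph{$P$-minimal} if, in each model $M$, the definable subsets of $M$
are just those definable in the field language.  The notion is modeled
on o-minimality, so one expects definable functions to be
differentiable almost everywhere.

Kuijpers and Leenknegt \cite{KL} confirmed this when $T$ has a model
whose underlying field is a $p$-adic field.  Their method for ruling
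out infinite derivatives uses Haar measure, and so it needs such a
model.  Johnson \cite{J} removed the hypothesis by determining the
leading term of an arbitrary definable function of one variable.  He
then used differentiability to settle a conjecture of Onshuus and
Pillay \cite{OP}.  As far as we know, his are the only earlier proofs
of these results in full generality.

\subsection{Statement of results}

We reprove the two main theorems of \cite{J}.

\begin{theorem}[{\cite[Theorems 1.1 and 5.15]{J}}] \label{main}
  Let $M$ be a model of a $P$-minimal theory, and let
  $f : U \to M^m$ be a definable function on a non-empty open set
  $U \subseteq M^n$.  Then $f$ is strictly differentiable on some
  definable open $U_0 \subseteq U$ with $\dim(U \setminus U_0) < n$.
\end{theorem}

For a definable group $H$ in a monster model, $H^{00}$ denotes the
least type-definable subgroup of small index, and $H/H^{00}$ is a
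compact group in the logic topology.  One says that $H$ is
\emph{compactly dominated} by $H/H^{00}$ if, for each definable
$D \subseteq H$, the cosets of $H^{00}$ meeting both $D$ and
$H \setminus D$ form a Haar null set \cite{HPP}.

\begin{theorem}[{\cite[Theorems 1.4 and 8.5]{J}}] \label{groups}
  In a monster model of a $P$-minimal expansion of $\Th(K)$, every
  definable group $G$ of dimension $n$ has a definable open subgroup
  $H$ of dimension $n$ such that $H/H^{00} \cong (\Oo_K^n,+)$ as
  topological groups and $H$ is compactly dominated by $H/H^{00}$.
\end{theorem}

No result of \cite{J} is used below.  We do not treat the variants of
Theorem~\ref{groups} in \cite[\S1.2]{J}, which control the parameters
defining $H$.

\subsection{The proof of generic differentiability}

We work at a single generic point $a$.  Suppose for the moment that
$n=m=1$.  Near $(a,0)$, a definable condition on $(x,h)$ does not
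depend on $x$ (Lemma~\ref{base}).  Apply this to the condition that
the increment $f(x+h)-f(x)$ has the least valuation that occurs on the
ball $x+h\Oo$.  Some point of $a+h\Oo$ satisfies it, so all of them
do.  It follows quickly that the increments on this ball agree up to
factors in $1+p\Oo$.  Adding $p$ consecutive increments then gains a
factor of $p$, so the difference quotient at $ph$ is no larger than
the one at $h$.  Thus the difference quotients cannot tend to infinity.
This gives a finite limit along one coset of the $N$th powers, and an
algebraic identity carries that limit to the other cosets.

The minimum argument (Lemma~\ref{key}) is the new step.  It makes the
asymptotic analysis of \cite[\S4]{J} unnecessary, and with it rational
power maps and Presburger cell decomposition.  The proof also needs
neither the frontier inequality nor a general theory of definable
compactness.  Lemma~\ref{base} makes our limits strict from the start,
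in any number of variables.

The other ideas have precedents.  Derivatives along cosets, and the
comparison of different cosets, come from \cite{KL} and
\cite[\S5.2]{J}.  The latter also uses a telescoping sum, to identify
the exponent of the leading term.  Lemma~\ref{name} is a case of the
independent neighborhood property; see \cite{HHP} and
\cite[\S3.1]{AHHJP}, which also contains an ordered analogue of
Lemma~\ref{base}.  The second half of the proof of Lemma~\ref{limit}
reproves a case of the definable completeness theorem of Cubides
Kovacsics and Delon \cite[Proposition~2.1.5]{CD}, by a congruence
argument like the one in \cite[\S2]{J}.

For Theorem~\ref{groups} we keep Johnson's choice of $H$, a very small
ball, and his way of identifying $H^{00}$.  We prove compact domination
directly from Fubini's theorem, without distality or Keisler measures.
That argument is a concrete version of the fact that products of smooth
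measures are smooth \cite{HPS}; compare also \cite[\S2]{OP}.

\subsection{Conventions}

We work in a monster model $\Mm$ of $T$, with valuation $v$, valuation
ring $\Oo$, and value group $\Gamma$, a $\Zz$-group.  Definable sets
may have parameters, and $A$ is always a small parameter set.  The
valuation of a tuple is the least valuation of its entries.  A
\emph{ball} is a set $b+c\Oo$ with $c \ne 0$, and its \emph{radius} is
$v(c)$.  The group $P_N$ of non-zero $N$th powers has finite index in
$\Mm^\times$ and contains $1+p^k\Oo$ for some $k \in \Nn$.  The letter
$h$ always denotes a \emph{non-zero} element of $\Mm$.

A function $f$ is \emph{strictly differentiable} at $a$ if there is a
matrix $J$ such that, for each $\gamma \in \Gamma$,
\[
  v\bigl(f(y)-f(x)-J(y-x)\bigr) \ge \gamma + v(y-x)
  \quad\text{for all $x,y$ near $a$.}
\]
Passing from $x$ to $y$ one coordinate at a time shows that this is
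equivalent to the existence of
$\lim_{(x,h) \to (a,0)} (f(x+he)-f(x))/h$ for each standard basis
vector $e$.

In Theorem~\ref{groups}, ``open'' refers to the usual definable
manifold topology on $G$ (see \cite{Pillay,OP}), in which every
definable subgroup of full dimension is open.

\section{Tools}

\subsection{Definable sets in one variable}

By $P$-minimality and the quantifier elimination of Macintyre
\cite{Mac} and Prestel and Roquette \cite{PR}, we have the following.

\begin{fact} \label{qe}
  Every definable subset of $\Mm$ is a boolean combination of sets
  $\{y : q(y) \in P_N\}$, where $q \in \Mm[y]$ and $N \ge 1$.
\end{fact}

\begin{lemma} \label{unary}
  \leavevmode
  \begin{enumerate}
  \item A non-empty definable subset of $\Gamma$ has a minimum if it is
    bounded below, and a maximum if it is bounded above.
  \item A definable clopen subset of $\Oo$ is a union of balls of one
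    common radius $\gamma \ge 0$.
  \item For each definable family $\{X_b\}$ of subsets of $\Mm$, there
    is $N$ with the following property.  For every $b$ and every coset
    $C$ of $P_N$, the set $X_b$ contains either all or none of the
    $h \in C$ near $0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In (1), replace the set by its preimage under $v$.  Then (1) and (2)
  concern sets definable in the field language, and they transfer from
  $K$, whose value group is $\Zz$ and whose valuation ring is compact.

  For (3), a polynomial $q$ with lowest term $cy^j$ satisfies
  $q(h) \in ch^jP_N$ for $h$ near $0$.  So for each $b$,
  Fact~\ref{qe} gives an $N$ that works, as do its multiples.  The set
  of $b$ for which a given $N$ works is definable, so by saturation one
  $N$ works for all $b$.
\end{proof}

\subsection{Generic points}

The dimension of a definable set is the largest $d$ such that some
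coordinate projection of it to $\Mm^d$ has non-empty interior.

\begin{fact}[{\cite[6.2 and 6.3]{HM}}] \label{dim}
  Algebraic closure satisfies exchange.  The dimension of a non-empty
  $A$-definable set is the largest $\acl$-rank over $A$ of one of its
  points.
\end{fact}

Call $a \in \Mm^n$ \emph{generic over $A$} if it has rank $n$ over $A$.
In this case \emph{every $A$-definable set $X \ni a$ is a neighborhood
of $a$}.  Indeed, the non-interior points of $X$ form an $A$-definable
set of dimension less than $n$.

\begin{lemma} \label{name}
  Let $a$ be generic over $A$.  Given finitely many balls and cosets of
  groups $P_N$, we can enlarge $A$ so that they become $A$-definable
  and $a$ remains generic.
\end{lemma}
\begin{proof}
  An infinite definable subset of $\Mm$ contains some
  $z \notin \acl(Aa)$, and $a$ is generic over $Az$ by exchange.  Apply
  this repeatedly.  A coset is definable from any one of its elements,
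  and a ball $b+c\Oo$ is definable from any one of its elements
  together with any element of $c\Oo^\times$.
\end{proof}

\begin{lemma} \label{base}
  Let $a \in \Mm^n$ be generic over $A$, and let
  $X \subseteq \Mm^n \times \Mm^\times$ be $A$-definable.  Then for all
  $(x,h)$ near $(a,0)$,
  \[ (x,h) \in X \iff (a,h) \in X. \]
\end{lemma}
\begin{proof}
  Lemma~\ref{unary}(3) gives a ball $W \ni 0$ and a union $S$ of cosets
  of some $P_N$ such that the condition
  \[ \forall h \in W \ \bigl( (x,h) \in X \iff h \in S \bigr) \]
  holds at $x=a$.  By Lemma~\ref{name} we may assume that $W$ and $S$
  are $A$-definable.  Then the condition holds for all $x$ near $a$.
\end{proof}

\section{Generic differentiability}

Fix an $A$-definable function $f : \Mm^n \to \Mm$, a point $a$ generic
over $A$, and a standard basis vector $e$.  Put
\[
  \Delta(x,h) = f(x+he)-f(x), \qquad Q(x,h) = \Delta(x,h)/h.
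\]
Our aim is to show that $Q(x,h)$ has a limit as $(x,h) \to (a,0)$.
Whenever a ball or coset is needed as a parameter, we enlarge $A$ using
Lemma~\ref{name}.

\subsection{Excluding infinite derivatives}

\begin{lemma} \label{key}
  For all $h$ near $0$, we have $v(Q(a,ph)) \ge v(Q(a,h))$.
\end{lemma}
\begin{proof}
  Write $L_h = \{a+the : t \in \Oo\}$.  These sets shrink to $a$ as
  $h \to 0$.  Throughout the proof, $h$ is sufficiently near $0$.

  We may assume that the ball $f(a)+\Oo$ is $A$-definable, so that its
  preimage under $f$ is a neighborhood of $a$.  Then
  $\Delta(x,h) \in \Oo$ for $x \in L_h$.  By Lemma~\ref{unary}(1), the
  function $v(\Delta(-,h))$ attains a minimum on $L_h$, possibly
  $\infty$.  Consider the $A$-definable set
  \[
    X = \{(x,h) : v(\Delta(x,h)) \le v(\Delta(x+the,h))
          \text{ for all } t \in \Oo\}.
  \]
  For $x \in L_h$, we have $(x,h) \in X$ exactly when the minimum is
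  attained at $x$.  This holds for some $x \in L_h$, so by
  Lemma~\ref{base} it holds for every $x \in L_h$.  Thus
  $v(\Delta(-,h))$ is constant on $L_h$.

  We claim that
  \begin{equation} \label{cong}
    \Delta(x,h) \in (1+p\Oo)\,\Delta(a,h) \quad\text{for all } x \in L_h.
  \end{equation}
  This is clear if the constant valuation is $\infty$.  Otherwise, the
  ratio $\Delta(x,h)/\Delta(a,h)$ is a unit.  Let $N$ be the order of
  the finite group $(\Oo/p\Oo)^\times$, and apply Lemma~\ref{base} to
  the finitely many sets $\Delta^{-1}(C)$, where $C$ is a coset of
  $P_N$.  This shows that the ratio lies in $P_N$.  It is therefore the
  $N$th power of a unit, which proves (\ref{cong}).

  Now (\ref{cong}) gives
  \[
    \Delta(a,ph) = \sum_{i=0}^{p-1} \Delta(a+ihe,h)
      \in (p+p\Oo)\,\Delta(a,h) = p\Oo\,\Delta(a,h).
  \]
  Divide by $ph$.
\end{proof}

\begin{corollary} \label{bounded}
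  Some ball contains $Q(a,h)$ for values of $h$ arbitrarily near $0$.
\end{corollary}
\begin{proof}
  Choose $h_0$ so that Lemma~\ref{key} applies whenever
  $v(h) \ge v(h_0)$, and choose a ball $B$ containing $0$ and
  $Q(a,h_0)$.  The definable set
  $\{v(h) : v(h) \ge v(h_0),\ Q(a,h) \in B\}$ is non-empty and closed
  under adding $v(p)$.  It has no maximum, so it is unbounded by
  Lemma~\ref{unary}(1).
\end{proof}

\subsection{A limit along one coset}

\begin{lemma} \label{limit}
  Let $g : \Mm^\times \to \Mm$ be definable, and suppose that some ball
  contains $g(h)$ for values of $h$ arbitrarily near $0$.  Then there
  are $\ell \in \Mm$ and a coset $C$ of some $P_N$ such that
  $g(h) \to \ell$ as $h \to 0$ in $C$.
\end{lemma}
\begin{proof}
  After an affine change of $g$, the given ball is $\Oo$.  Take $N$
  from Lemma~\ref{unary}(3) for the family of all preimages of balls
  under $g$.  Then there is a coset $C$ of $P_N$ such that
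  $g(h) \in \Oo$ for all $h \in C$ near $0$.  Call a ball
  $B \subseteq \Oo$ \emph{attracting} if $g(h) \in B$ for all $h \in C$
  near $0$.

  An attracting ball of radius $\gamma$ is a finite union of balls of
  radius $\gamma+1$, and one of these is attracting by the choice of
  $N$.  So the radii of attracting balls are unbounded, by
  Lemma~\ref{unary}(1).  Any two attracting balls meet.  Hence there is
  exactly one attracting ball $B_\gamma$ of each radius $\gamma \ge 0$,
  and these balls are nested.  A point of $\bigcap_\gamma B_\gamma$ is
  the required limit.

  Suppose there is no such point.  By Lemma~\ref{unary}(1), the
  non-empty open shells $B_\gamma \setminus B_{\gamma+1}$ partition
  $\Oo$.  The union $E$ of the shells with $\gamma \in 2\Gamma$ is then
  definable and clopen.  Every $B_\gamma$ contains two consecutive
  shells, so it meets both $E$ and its complement.  This contradicts
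  Lemma~\ref{unary}(2).
\end{proof}

\subsection{Strict differentiability}

\begin{proposition} \label{pointwise}
  An $A$-definable function from a subset of $\Mm^n$ to $\Mm^m$ is
  strictly differentiable at each point of its domain that is generic
  over $A$.
\end{proposition}
\begin{proof}
  The domain is a neighborhood of any such point.  Extending by zero
  and taking components, it suffices to show that $Q(x,h)$ has a limit
  as $(x,h) \to (a,0)$, in the notation fixed above.

  By Corollary~\ref{bounded} and Lemma~\ref{limit}, $Q(a,h)$ tends to
  some $\ell$ as $h \to 0$ in some coset $C$ of some $P_N$.  Applying
  Lemma~\ref{base} to $Q^{-1}(B)$ for each ball $B \ni \ell$, we get
  \begin{equation} \label{onecoset}
    Q(x,h) \to \ell \quad\text{as } (x,h) \to (a,0) \text{ with } h \in C.
  \end{equation}
  Let $C'$ be any coset of $P_N$.  Fix $t$ with $tC'=C$, of valuation
  so negative that $1+t^{-1} \in P_N$.  Then $(t+1)C'=C$ as well.
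  Writing $x'=x-the$, we have the identity
  \[
    Q(x,h) = (t+1)\,Q(x',(t+1)h) - t\,Q(x',th).
  \]
  By (\ref{onecoset}), the right side tends to $(t+1)\ell-t\ell=\ell$
  as $(x,h) \to (a,0)$ with $h \in C'$.  There are only finitely many
  cosets $C'$, so $Q(x,h) \to \ell$ with no restriction on $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Take $\Mm \succeq M$ and a finite $A \subseteq M$ over which $f$ is
  defined.  The points of strict differentiability form an
  $A$-definable subset of $U(\Mm)$; let $U_0$ be its interior.  By
  Proposition~\ref{pointwise}, this subset contains every point of
  $U(\Mm)$ generic over $A$, and hence so does $U_0$.  By
  Fact~\ref{dim}, $U(\Mm) \setminus U_0$ has dimension less than $n$,
  that is, empty interior.  These properties of $U_0$ are first-order
  over $A$, so they hold in $M$.
\end{proof}

\section{The Onshuus--Pillay conjecture}

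By saturation we may view the field $K$ as an elementary subfield of
the field $\Mm$.  The \emph{standard part} $\st(x)$ of $x \in \Oo$ is
the unique element of $\Oo_K$ congruent to $x$ modulo $p^k\Oo$ for all
$k \in \Nn$.  The map $\st$ is a surjective ring homomorphism with
kernel $I=\bigcap_k p^k\Oo$.  We apply it to tuples coordinatewise.

\subsection{Finding the subgroup}

Let $(G,\star)$ be a definable group of dimension $n$.  We assume
$n \ge 1$, since $H=\{1\}$ works when $G$ is finite.

By \cite[Lemma~3.1]{CDL}, $G$ is a finite disjoint union of definable
sets, each of which projects bijectively onto an open subset of some
$\Mm^d$ with $d \le n$.  Also, $\Mm$ injects definably into $\Oo$, and
so into any ball: send $x \in \Oo$ to $px$ and $x \notin \Oo$ to
$1+1/x$.  Placing the pieces of $G$ in disjoint boxes, we may assume
that $G \subseteq \Mm^n$, as in \cite[Lemma~8.1]{J}.

\begin{proposition} \label{subgroup}
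  There are a definable subgroup $H \subseteq G$ and a definable
  bijection $\theta : \Oo^n \to H$ such that
  $\st \circ\, \theta^{-1} : H \to (\Oo_K^n,+)$ is a homomorphism.
\end{proposition}
\begin{proof}
  Let $G$ be defined over $A$, and take $(a,b) \in G^2$ generic over
  $A$.  Put
  \[
    \delta(x,y) = x \star y^{-1} \star a
      = (x \star b) \star \bigl((y \star b)^{-1} \star a\bigr).
  \]
  Proposition~\ref{pointwise} shows that
  \begin{itemize}
  \item $x \mapsto x \star b$ is differentiable at $a$, which is
    generic over $Ab$;
  \item $z \mapsto z^{-1} \star a$ is differentiable at $a \star b$,
    which is generic over $Aa$;
  \item $\star$ is differentiable at $(a \star b, b^{-1})$, which is
    generic over $A$.
  \end{itemize}
  By the chain rule, $\delta$ is differentiable at $(a,a)$.  As
  $\delta(x,a)=x$ and $\delta(x,x)=a$, its derivative there is
  $(u,w) \mapsto u-w$.  Use the definition of differentiability with
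  some $\gamma \in \Gamma$ exceeding every integer.  We obtain
  $\epsilon \ne 0$ such that $a+\epsilon\Oo^n \subseteq G$ and, for all
  $u,w \in \Oo^n$,
  \[
    \delta(a+\epsilon u,\, a+\epsilon w) = a+\epsilon(u-w+r)
    \quad\text{for some $r \in \Oo^n$ with } \st(r)=0.
  \]
  Set $\theta(u)=(a+\epsilon u) \star a^{-1}$.  The last equation says
  that $\theta(u) \star \theta(w)^{-1}=\theta(u-w+r)$.  Hence
  $H=\theta(\Oo^n)$ is a subgroup and $\st \circ\, \theta^{-1}$ is a
  homomorphism.
\end{proof}

\subsection{Compact domination}

Say that $D$ \emph{splits} a set $F$ if $F$ meets both $D$ and its
complement.  For definable $D \subseteq \Oo^n$, let $\Sp(D)$ be the set
of $z \in \Oo_K^n$ such that $D$ splits the fiber $\st^{-1}(z)$, and
let $\Sp_k(D)$ be the set of $z \in \Oo_K^n$ such that $D$ splits
$z+p^k\Oo^n$.  The sets $\Sp_k(D)$ are clopen and decreasing.  By
saturation, their intersection is $\Sp(D)$.

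\begin{proposition} \label{null}
  For every definable $D \subseteq \Oo^n$, the closed set $\Sp(D)$ is
  Haar null.
\end{proposition}
\begin{proof}
  For $n=1$ we show that $\Sp(D)$ is finite.  By Fact~\ref{qe}, we may
  assume that $D=\{y \in \Oo : cq(y) \in P_N\}$, where $q \in \Oo[y]$
  has a unit coefficient.  Reducing the coefficients of $q$ by $\st$
  gives a non-zero polynomial over $\Oo_K$.  If $z$ is not one of its
  roots and $y,y' \in \st^{-1}(z)$, then
  $q(y)/q(y') \in 1+I \subseteq P_N$.  Thus $z \notin \Sp(D)$.

  Now let $n>1$, argue by induction, and fix a real $\eta>0$.  For
  $x \in \Oo^{n-1}$, write $D_x=\{y : (x,y) \in D\}$.  By the case
  $n=1$, for each $x$ the set $\Sp_k(D_x)$ has measure less than $\eta$
  for all large $k$.  For fixed $k$ this is a definable condition on
  $x$, since it counts how many of finitely many balls are split.  By
  saturation, one $k$ works for all $x$.

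  Consider the finitely many definable sets
  \[
    \{x : B \subseteq D_x\} \quad\text{and}\quad
    \{x : B \cap D_x = \varnothing\}, \qquad B \in \Oo/p^k\Oo.
  \]
  By induction, for almost every $z \in \Oo_K^{n-1}$, none of them
  splits $F=\st^{-1}(z)$.  Take such a $z$ and any $x \in F$.  If $D_x$
  does not split $B$, then $D$ does not split $F \times B$.  So the
  section of $\Sp(D)$ above $z$ is contained in $\Sp_k(D_x)$.  By
  Fubini's theorem, $\Sp(D)$ has measure at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
  Take $H$ from Proposition~\ref{subgroup}, and identify its underlying
  set with $\Oo^n$ via $\theta$.  It has dimension $n$, so it is open.
  The kernel $H_0$ of $\st : H \to \Oo_K^n$ is a type-definable
  subgroup of small index, whose cosets are the fibers of $\st$.

  Let $H_1$ be any type-definable subgroup of $H$ of small index, and
  let $D$ be definable with $H_1 \subseteq D \subseteq H$.  By
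  saturation, finitely many left translates of $D$ cover $H$.  By
  Proposition~\ref{null}, some fiber is split by none of them, and so
  lies inside one of them.  Therefore $D$ contains a coset of $H_0$,
  and $H_0 \subseteq D^{-1} \star D$.  Intersecting over all $D$ and
  using saturation gives $H_0 \subseteq H_1^{-1} \star H_1 = H_1$.
  Hence $H^{00}=H_0$.

  Closed subsets of $\Oo_K^n$ have type-definable preimages under
  $\st$.  So the induced isomorphism $H/H^{00} \to \Oo_K^n$ is
  continuous, and it is a homeomorphism because $H/H^{00}$ is compact.
  Compact domination is now exactly Proposition~\ref{null}.
\end{proof}

\begin{remark}
  The group $H$ also has finitely satisfiable generics, as stated in
  \cite[Theorem~8.5]{J}.  A definable set containing a fiber of $\st$
  contains an additive coset of some $p^k\Oo^n$, by saturation.  So
  Proposition~\ref{null} shows that the definable sets containing no
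  fiber form a proper ideal, which is translation invariant.  If a
  global type avoids this ideal, then all its translates are finitely
  satisfiable in the small set $\Oo_K^n$.
\end{remark}

\end{document}
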